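\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\def\wt{\mathfrak w}
\def\ba{\mathbf a}
\def\bt{\mathbf t}
\def\cD{\mathcal D}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\ct{\operatorname{ct}}
\def\hk{\operatorname{hook}}

\begin{document}
\title{Fluctuations of trajectories in the local limit of random sorting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the local limit of uniformly random sorting networks, the trajectory $X(t)$ of a particle has an asymptotic speed $V$. We prove that $\E(X(t)-Vt)^2\le C_\delta\,t^{7/4+\delta}$ for every $\delta>0$. Thus the fluctuation exponent is at most $7/8$; the value $1/2$ suggested by simulations is not reached.

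The proof passes through a periodic sorting network, which turns out to be a finite Markov chain of coloured particles with explicit speeds. A commutation relation transfers the fluctuations of the colours to those of a determinantal process. The cost of the transfer is computed by linearising the relations between rectangular Schur functions.
\end{abstract}

\section{Overview}

\subsection{Speeds and fluctuations}

A sorting network is a shortest sequence of swaps of neighbours which reverses the order of $N$ particles. Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} conjectured that the particles of a uniformly random network follow sine curves, and Dauvergne \cite{D} proved this with error $o(N)$. The simulations in \cite{AHRV} suggest that the true error is about $N^{1/2}$.

We study the local form of this question. Put the origin in the middle of the network and perform the $i$-th swap at time $2i/N$. Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV} and Gorin and Rahman \cite{GR} showed that, as $N\to\infty$, the swaps converge to a stationary process on $\Z$, the local limit. Let $X(t)$ be the position at time $t$ of the particle which starts at the origin. Dauvergne and Vir\'ag \cite{DV} proved that
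\begin{equation}\label{eq:speed}
X(t)/t\longrightarrow V\quad\text{almost surely,}
\end{equation}
and Dauvergne \cite{D} showed that $V$ has the arcsine law on $[-\pi/2,\pi/2]$ (in the present normalisation). The proof of \eqref{eq:speed} rests on the ergodic theorem, and we know of no published rate. Our main result, proved in \ref{end}, is the following.

\begin{thm*}
For every $\delta>0$ there exists $C_\delta$ such that
\begin{equation}\label{eq:main}
\E\big(X(t)-Vt\big)^2\le C_\delta\,t^{7/4+\delta},\qquad t\ge1 .
\end{equation}
\end{thm*}

Diffusive behaviour would mean that the left-hand side is of order $t$. We do not prove this.

\subsection{Periodic networks}

The speed of a particle depends on the entire future, which makes it hard to handle. In Section~\ref{S:per} we run the Edelman--Greene algorithm on a cylinder and obtain an $n$-periodic network which converges to the local limit. In this network the speed is part of the state.

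\begin{thm*}[\ref{kernel}, \ref{chain}, \ref{speeds}]
The $n$-periodic network is the swap process of a stationary Markov chain on the periodic colourings of $\Z$ by $1,\dots,n$, in which smaller colours overtake larger ones. The mean speed of colour $a$ is
\begin{equation}\label{eq:va}
v_a=n\tan\frac{\pi}{2n}\,\cos\frac{(2a-1)\pi}{2n}.
\end{equation}
\end{thm*}

Chains of this kind were classified by Lecouvey and Tarrago \cite{LT}, in connection with Rietsch's parametrisation of totally positive Toeplitz matrices. The point here is to identify the one that governs sorting networks.

In Section~\ref{S:dunkl} we discuss operators which uncross pairs of particles and commute with the dynamics. Their commutator with a linear statistic of the swaps is a linear statistic of the colours. Over a short time the swaps are controlled by a determinantal process. In Section~\ref{S:fl} we deduce that the heights of the colours fluctuate by at most $R^{3/4+o(1)}$ in a space--time box of size $R$. A particle is trapped between the currents of slightly faster and slightly slower colours, and this gives \eqref{eq:main}.

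\section{Periodic sorting networks}\label{S:per}

\subsection{Tableaux on a cylinder}

\subsubsection{}\label{eg}
A cell is a pair $(x,d)\in\Z\times\Z_{\ge0}$ with $x\equiv d\bmod2$; it lies below the cells $(x\pm1,d+1)$. The cell $(2k,0)$ is called corner $k$. A shape is a finite set of cells closed downwards. A tableau is a labelling of a shape by distinct numbers increasing upwards; until \ref{kernel} only their order matters.

The smallest label lies in a corner. A slide erases it, and then moves into the hole the smaller of the labels above the hole, as long as there is one. The corners of the successive slides form the word of the tableau. The label of corner $k$ never moves, and it produces the first letter $k$. A reverse slide starts at a cell that can be added to the shape, moves into the hole the larger label below it until the hole is a corner, and puts a new smallest label there. It prepends a letter to the word.

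We use the following results of Edelman and Greene \cite{EG} on the triangular shape over the corners $1,\dots,N-1$. The word $(k_1,\dots,k_m)$ is a bijection from tableaux to sorting networks. Promotion, i.e.\ a slide followed by the insertion of a new largest label, changes the word to $(k_2,\dots,k_m,N-k_1)$. The labels after the $q$-th form the recording tableau of $(k_m,\dots,k_{q+1})$. Finally, a reduced word of a given $2143$-avoiding permutation is determined by its recording tableau. Every tableau extends to a triangular one, so its word is reduced.

\subsubsection{}\label{planar}
\begin{lemma*}
Let the tableaux $T,T'$ differ only in the arrangement of their $q$ smallest labels, and let the first $q$ letters of their words represent the same $3412$-avoiding permutation. Then the remaining letters coincide, and any sequence of reverse slides prepends the same letters to both words.
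\end{lemma*}

\begin{proof}
Apply the given $p$ reverse slides to $T$, extend the result to a large triangle, and promote it $p$ times. This gives an extension $\widehat T$ of $T$. Replace $T$ by $T'$ in it to get $\widehat T'$. With the first $q$ letters deleted, the two words represent the same $2143$-avoiding permutation and have the same recording tableau, so they are equal. Inverse promotion rotates the word, hence prepends the same letters to both. It moves the labels outside $T$ and $T'$ in the same way, and therefore induces the given reverse slides in both cases.
\end{proof}

\subsubsection{}\label{cyl}
Fix $n\ge4$. Set $\theta=\pi/(2n)$, $[m]=\sin m\theta$, and $z_j=e^{\mathrm i(n+1-2j)\theta}$ for $1\le j\le n$. The hook-content formula for Schur functions reads
\begin{equation}\label{eq:hc}
s_\lambda(z)=\prod_{\square\in\lambda}\frac{\cos(\theta\ct\square)}{[\hk\square]} .
\end{equation}
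In particular $h_j(z)=e_j(z)$ for $j<n$. We write $c=h_1(z)=1/[1]$.

Now identify $x$ with $x+2n$. Shapes, slides and words are defined as before, with letters in $\Z/n$. A slide lifts to simultaneous slides from the corners $k+n\Z$, which do not interfere with each other. In finitely many slides information travels a bounded distance. Thus we may apply planar statements to a large finite piece of the lift, breaking the ties between copies of a label arbitrarily.

Put $n$ walkers on the even sites of $\Z/2n$, and read the cell $(x,d)$ as a jump from $x$ to the vacant site $x+1$. Shapes are then the possible sets of jumps. If $y_1,\dots,y_n$ are the resulting positions, let $\psi(\nu)$ be proportional to $\prod_{i<j}|[y_i-y_j]|$, with $\psi(\varnothing)=1$. Up to a constant this is $\det(z_j^{y_i})$, and it does not change if the walkers are replaced by the vacancies. Call $\nu/\nu'$ a $j$-strip if it consists of single steps of $j$ distinct vacancies. Expanding the determinant, we get
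\begin{equation}\label{eq:pieri}
\sum_{\nu:\ \nu/\nu'\text{ is a $j$-strip}}\psi(\nu)=h_j(z)\,\psi(\nu'),\qquad 1\le j<n .
\end{equation}
For a word $\ba$, let $\wt(\ba)$ be the sum of $\psi(\text{shape})$ over the tableaux with word $\ba$.

\subsubsection{}\label{functional}
A letter $k\in\Z/n$ swaps the particles at $k+mn$ and $k+1+mn$ for all $m\in\Z$. A word is reduced if no two particles swap twice; equivalently, no two periodic families of particles cross in both directions. The affine nilCoxeter algebra $\mathbb A$ has generators $u_k$. A product of generators vanishes if the word is not reduced, and otherwise depends only on the permutation.

For $D\subsetneq\Z/n$, let $u_D$ be the product of the $u_k$, $k\in D$, in which $u_{k+1}$ precedes $u_k$ whenever both appear. By Lam \cite{Lam}, the elements $h_j(u)=\sum_{|D|=j}u_D$ commute. This defines $f(u)$ for every $f\in\Lambda=\mathbb R[h_1,\dots,h_{n-1}]$. Let $U=h_1(u)$.

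\begin{lemma*}
$\wt$ is a linear functional on $\mathbb A$, and
\[ \wt(\ba U)=c\,\wt(\ba),\qquad \wt(f(u)\ba)=f(z)\,\wt(\ba)\quad(f\in\Lambda).\]
\end{lemma*}

\begin{proof}
By \ref{eg}, $\wt$ vanishes on non-reduced words. Let a tableau have the word $\ba\,\mathbf r\,\mathbf b$, where $\mathbf r=(k,l)$ with $k,l$ non-adjacent, or $\mathbf r=(k,k\pm1,k)$. Perform the slides of $\ba$. The smallest labels now occupy the corners $k,l$, or the corners $k,k\pm1$ and the cell above them. Exchange the two smallest labels and perform reverse slides from the vacated cells. By Lemma~\ref{planar}, the only change in the word is that $\mathbf r$ becomes $(l,k)$ or $(k\pm1,k,k\pm1)$. The operation is invertible and preserves the shape. Hence $\wt$ is well defined on $\mathbb A$. The first identity is \eqref{eq:pieri} with $j=1$.

For the second we may take $f=h_j$. A word begins with the letters of $u_D$ exactly when the first $j$ labels occupy the corners in $D$ in that order; these sets of corners are the $j$-strips over $\varnothing$. By Lemma~\ref{planar}, the rest of the word can be computed by sliding into the lifted corners from right to left. This is the switching of the strip through the remaining labels, one label at a time \cite{BeSoSt}.

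Each switching step is a bijection on the cylinder. Indeed, a strip followed by a cell has at most $n$ cells, so its lift has finite connected components. A component can be cut into a strip followed by a cell if and only if it can be cut into a cell followed by a strip, and both cuts are unique. Thus the tableaux counted in $\wt(h_j(u)\ba)$ correspond to tableaux with word $\ba$ together with a $j$-strip on top. Apply \eqref{eq:pieri}.
\end{proof}

\subsubsection{}\label{kernel}
Let the shape grow from $\varnothing$, passing from $\nu'$ to $\nu$ at rate $\psi(\nu)/\psi(\nu')$, and label each cell by the time at which it appears. Perform the $i$-th letter of the word at the time given by the $i$-th label. We call this the $n$-periodic sorting network. The swaps in $[0,t]$ have the density $e^{-ct}\wt(\text{word})$.

\begin{lemma*}
The jumps $(x,s)$ of the walkers form a determinantal process whose kernel satisfies
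\begin{equation}\label{eq:decay}
|K(x,s;y,t)|\le \frac{C}{1+\operatorname{dist}(x,y)},\qquad s,t\le1,
\end{equation}
uniformly in $n$. As $n\to\infty$, the periodic network converges to the local limit.
\end{lemma*}

\begin{proof}
The walkers are free fermions, with the sign $(-1)^{n-1}$ for a jump across the seam. The functions $z_j^xe^{-sz_j}$ and $\frac1{2n}\sum_\pm(\pm z_j)^{-y}e^{\pm tz_j}$ are biorthogonal solutions of the backward and forward one-particle equations. The first family gives $\psi$, and at $t=0$ the second spans the functions on even sites. Wick's theorem (cf.\ \cite{EM}) gives
\[ K=\frac1{2n}\sum_jz_j^{x+1-y}e^{-sz_j}\big(e^{tz_j}+(-1)^ye^{-tz_j}\big)-\frac{\one_{t>s}}{2n}\sum_{\zeta=\pm z_j}\zeta^{x+1-y}e^{(t-s)\zeta}. \]
Summation by parts yields \eqref{eq:decay}.

As $n\to\infty$, the sums become integrals over the right half of the unit circle and over the whole circle. For $x\ge y$ deform the first contour to $[-\mathrm i,\mathrm i]$. For $x<y$ deform it to the rest of the imaginary axis; the residue at $0$ cancels the second integral. The limit is
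\[ \frac2\pi\int r^{x-y}\cos\Big(sr-\frac{\pi x}2\Big)\cos\Big(tr-\frac{\pi y}2\Big)dr, \]
where $\int$ means $\int_0^1$ for $x\ge y$ and $-\int_1^\infty$ for $x<y$. Up to transposition and the factor $(-1)^{x+y}$, this is the kernel $K_{\rm edge}$ of \cite{GR}. By the main theorem of that paper, the local limit is obtained by applying slides to the process with this kernel. Up to any given time, that process almost surely has empty columns on both sides of any interval, so the slides are an almost surely continuous operation.
\end{proof}

\subsection{Colours}

\subsubsection{}\label{states}
A state is a vector $W\in\Z^n$ with distinct residues modulo $n$ and sum $1+\dots+n$. The particles of colour $a$ occupy the sites $W_a+n\Z$. The swap $s_k$ is legal if the colour at $k$ is smaller than the colour at $k+1$. The algebra $\mathbb A$ acts on functions by $(u_kf)(W)=f(Ws_k)\one\{s_k\text{ is legal}\}$.

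Let $D(i,j)\in\Lambda$, $i+j\le n$, be the Schur function of the rectangle with $i$ rows and $j$ columns, and let $\Delta_b=D(n-b,b)$. Berg, Bergeron, Thomas and Zabrocki \cite{BBTZ} proved that $\Delta_b(u)$ is the sum of the basis elements which move $b$ residue classes by $n-b$ to the right and the others by $b$ to the left. Exactly one of these is legal in a given state. Therefore
\begin{equation}\label{eq:Tb}
\Delta_b(u)=T_b,\qquad(T_bf)(W)=f\big((W_a+n\one_{a\le b}-b)_a\big).
\end{equation}
The shifts $T_b$ generate a group containing all shifts by $n(e_a-e_b)$. An operator commuting with the latter is called periodic.

\subsubsection{}\label{chain}
\begin{prop*}
There are positive functions $\xi,\eta$ with $\xi f(u)=f(z)\xi$ and $f(u)\eta=f(z)\eta$ for all $f\in\Lambda$, such that $\wt(\ba)=\langle\ba\rangle$. Here, for a periodic operator $B$,
\[ \langle B\rangle=\sum\xi(W)\,(B\eta)(W), \]
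and the sum is over one state of each colouring.
\end{prop*}

\begin{proof}
By \ref{states}, $\bt=\prod_b\Delta_b(u)^n$ is a sum of basis elements $\bt_\sigma$ indexed by colourings. The element $\bt_\sigma$ leads legally from $\sigma$ to $\sigma$ and crosses every two colours. Hence $\ba\bt_\sigma\neq0$ if and only if the word $\ba$ leads legally from some $\sigma'$ to $\sigma$, and then $\ba\bt_\sigma=\bt_{\sigma'}\ba$. Thus $\bt$ is central, and $\wt(\ba)$ is a constant multiple of $\sum_\sigma\wt(\ba\bt_\sigma)$.

If $\ba$ leads legally from $W$ to $W'$, put $Q(W,W')=\wt(\ba\bt_{W'})$. Linear interpolation of the positions shows that any state, after a sufficiently large shift backwards, leads to $W'$. By Lemma~\ref{functional} and \eqref{eq:Tb}, $Q(\cdot,W')$ therefore extends to a non-negative function on all states, which is a left eigenfunction of every $f(u)$ with eigenvalue $f(z)$. The functions with these eigenvalues for the $T_b$ form a finite-dimensional space, on which $U$ is an irreducible non-negative matrix. By the Perron--Frobenius theorem, $Q(W,W')=\xi(W)\eta(W')$ with $\xi>0$.

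The rotation invariance of $\wt$ gives $T_b\eta=\Delta_b(z)\eta$, and the first identity of Lemma~\ref{functional} gives $U\eta=c\eta$. So $\eta$ is the right Perron vector. It is an eigenfunction of each $f(u)$, and pairing with $\xi$ identifies the eigenvalue.
\end{proof}

Consequently the periodic network is the swap process of the Markov chain which performs a legal swap at rate $\eta(Ws_k)/\eta(W)$, the colouring having the stationary law $\xi\eta$. This law is invariant under translations of $\Z$, by \eqref{eq:Tb}. We run the chain for all real times.

\subsubsection{}\label{speeds}
For a function $g$ of the colour, let $W_g=\sum_ag(a)W_a$, and set
\[ d_gf=\langle[f(u),W_g]\rangle,\qquad f\in\Lambda .\]
This is a derivation at the point $z$: $d_g(ff')=f(z)\,d_gf'+f'(z)\,d_gf$. If $v_a$ is the mean displacement of colour $a$ per unit time, then
\begin{equation}\label{eq:dg}
d_gh_1=\sum_ag(a)v_a,\qquad d_g\log\Delta_b=n\sum_{a\le b}g(a)-b\sum_ag(a).
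\end{equation}
We shall need the following formula, for $\lambda$ contained in the rectangle:
\begin{equation}\label{eq:ratio}
\frac{s_\lambda^\perp D(i,j)}{D(i,j)}(z)=\prod_{\square\in\lambda}\frac{[i+\ct\square]\,[j-\ct\square]}{[\hk\square]\,\cos((j-i-\ct\square)\theta)} .
\end{equation}
Indeed, the numerator is the Schur function of the complement of $\lambda$, so \eqref{eq:hc} applies. The hooks of the complement are eliminated by the hook-content formula in the $i$ variables $e^{\mathrm i(i+1-2l)\theta}$, at which complementary Schur functions are equal.

\begin{proof}[Proof of \eqref{eq:va}]
For $\Delta_b$, the factors in \eqref{eq:ratio} are $[2b-2\ct]/(2[\hk][2b-\ct])$. Recall that $m\,\partial/\partial p_m=\sum_{i=0}^{m-1}(-1)^{m-1-i}s^\perp_{(i+1,1^{m-1-i})}$. Writing $b=j+i$, we obtain at $z$
\[ \sum_{b=1}^{n-1}[2b]\,m\frac{\partial\log\Delta_b}{\partial p_m}
=\frac1{2^m[m]}\sum_{j=1}^{n-m}\Big(\prod_{l=0}^{m-1}[2j+2l]\Big)\sum_{i=0}^{m-1}\prod_{l\neq i}\frac1{[i-l][2j+i+l]} .\]
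Since $[i-l][2j+i+l]=[j+i]^2-[j+l]^2$, the inner sum is a divided difference of the constant $1$. It vanishes for $m\ge2$. For $m=1$ the right-hand side is $\cot\theta/(2[1])$. By the chain rule,
\[ d_gh_1=2[1]\tan\theta\,\sum_b[2b]\,d_g\log\Delta_b .\]
Now \eqref{eq:dg} gives $v_a-v_{a+1}=2n[1][2a]\tan\theta$ and $\sum v_a=0$, which is \eqref{eq:va}.
\end{proof}

\section{Dunkl operators}\label{S:dunkl}

\subsection{Commutation relations}

The operators of this subsection are versions of the Dunkl elements of Fomin and Kirillov \cite{FK} and of the down operator of Berg, Saliola and Serrano \cite{BSS}; see also \cite{LS}. The relations are of a known type, and we prove them in the form that we need.

\subsubsection{}\label{comm}
Let $\ell(W)=\sum_{a<b}\lfloor(W_a-W_b)/n\rfloor$. A legal swap increases $\ell$ by one, and an illegal one decreases it by one. For particles $i,j$ of colours $a<b$, let $r_{ij}$ exchange their positions periodically. If $i$ is at distance $d$ to the right of $j$, this decreases $\ell$ by
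\[ 1+2\lfloor d/n\rfloor+2\,\#\{\text{particles between them with colour in }(a,b)\}. \]
If $i$ is to the left of $j$, then $\ell$ increases. We call $r_{ij}$ an uncrossing if $\ell$ decreases by exactly one.

Let $g$ be a function of the particle, and denote by $g_k$ its value on the particle at site $k$. Assume that $\kappa=g_{k+n}-g_k$ is constant; for functions of the colour, $\kappa=0$. Define
\[ (x_gf)(W)=\sum_{\text{uncrossings }r_{ij}}(g(i)-g(j))\,f(r_{ij}W). \]

\begin{lemma*}
$[u_k,x_g]=g_k-g_{k+1}$.
\end{lemma*}

\begin{proof}
The exchange of the particles at $k$ and $k+1$ contributes $g_k-g_{k+1}$, through $u_kx_g$ if $s_k$ is legal and through $-x_gu_k$ otherwise. Any other $r=r_{ij}$ commutes with $s_k$, and $s_k$ preserves the order of $i$ and $j$. So $\ell(rW)<\ell(W)$ if and only if $\ell(rWs_k)<\ell(Ws_k)$. Hence $r$ appears in either product exactly when these inequalities hold and $\ell(rWs_k)=\ell(W)$. These terms cancel.
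\end{proof}

\subsubsection{}\label{Mb}
Let $\partial=s_1^\perp$, and let $M_b$ be the operator $x_g$ for $g(a)=\one_{a\le b}$.

\begin{cor*}
$M_b=(\partial\Delta_b)(u)\,T_b^{-1}$. In particular, if $g$ is a function of the colour, then $x_g$ commutes with $U$, and $\langle[B,x_g]\rangle=0$ for every periodic $B$.
\end{cor*}

\begin{proof}
By the Leibniz rule, the coefficient of $u_D$ in $[h_j(u),x_g]$, where $|D|=j-1$, is $\sum_{k\notin D}(g_k-g_{k'})$. Here $k'$ is the next integer after $k$ whose residue is not in $D$, and the values are taken in the initial state. The sum telescopes to $-\kappa$. Since $\partial$ is the derivation with $\partial h_j=h_{j-1}$, we get $[f(u),x_g]=-\kappa(\partial f)(u)$ for all $f\in\Lambda$.

Now let $g$ take the value $m$ on the particles at $W_a+mn$, so that $\kappa=1$. Directly from \eqref{eq:Tb}, $T_bx_g=(x_g-M_b)T_b$. This proves the formula. The rest follows from Proposition~\ref{chain}, since $x_g=\sum_b(g(b)-g(b+1))M_b$ for functions of the colour.
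\end{proof}

\subsection{Linearisation}

\subsubsection{}\label{height}
From now on $g$ is a function of the colour. Its height is
\[ H(k)=\sum_ag(a)\lfloor(W_a-k-1)/n\rfloor .\]
Thus $H(k-1)-H(k)=g_k$, and the change of $H(k)$ in time is the $g$-weighted current across the bond $(k,k+1)$. An uncrossing which straddles this bond decreases $H(k)$ by $g(i)-g(j)$. Therefore $[H(k),x_g]$ has \emph{non-negative} entries. By translation invariance,
\[ A(g):=\langle[H(k),x_g]\rangle=\frac1n\langle[W_g,x_g]\rangle .\]

Consider the graph with vertices $(i,j)$, where $i,j\ge1$ and $i+j\le n+1$. For $i+j\le n$, join $(i,j)$ to $(i+1,j)$ with conductance
\begin{equation}\label{eq:cond}
r(i,j)=\frac{\sin i\theta\,\cos i\theta}{\cos((i-j)\theta)\,\cos((i-j+1)\theta)}\le\frac{Cn}{n-|i-j|},
\end{equation}
and to $(i,j+1)$ with conductance $r(j,i)$. The inequality holds because $\min(i,n-i)\le n-|i-j|$. Let $\mathcal E$ be the Dirichlet form of this graph.

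\begin{prop*}
$A(g)=\min\{\mathcal E(y,y):\ y(n+1-a,a)=g(a)\text{ for all }a\}$.
\end{prop*}

The graph is that of Givental's superpotential \cite{Giv,R}, and the proposition computes a Hessian at its positive critical point. We give a direct proof.

\begin{proof}
Let $\mu(i,j)=\partial D(i,j)/D(i,j)$, which vanishes if $ij=0$. The Desnanot--Jacobi identity for the Jacobi--Trudi matrix of $D(i+1,j-1)$, applied to the last two rows and the first and last columns, gives
\begin{equation}\label{eq:dj}
\mu(i,j)-\mu(i,j-1)=\frac{D(i+1,j-1)\,D(i-1,j)}{D(i,j)\,D(i,j-1)} .
\end{equation}
By \eqref{eq:ratio}, the value of the left-hand side at $z$ is $r(i,j)$. Put $y(i,j)=d_g\log\big(D(i,j-1)/D(i-1,j)\big)$. Applying $d_g$ to \eqref{eq:dj} and to its transpose, we get
\begin{align*}
d_g\mu(i,j)-d_g\mu(i,j-1)&=r(i,j)\,\big(y(i+1,j)-y(i,j)\big),\\
d_g\mu(i,j)-d_g\mu(i-1,j)&=r(j,i)\,\big(y(i,j)-y(i,j+1)\big).
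\end{align*}
Summation by parts shows that, for any $y'$,
\[ \mathcal E(y,y')=\sum_{b=1}^{n-1}d_g\mu(n-b,b)\,\big(y'(n+1-b,b)-y'(n-b,b+1)\big). \]
So $y$ minimises $\mathcal E$ among the functions with its boundary values. By \eqref{eq:dg}, these values are $-ng(a)$ plus a constant. Finally $d_g\mu(n-b,b)=\langle[M_b,W_g]\rangle$ by Corollary~\ref{Mb}, whence $\mathcal E(y,y)=n\langle[W_g,x_g]\rangle=n^2A(g)$.
\end{proof}

\subsubsection{}\label{tents}
Let $J\le n$ be a positive integer and $\varepsilon=1/J$. The tents of width $\varepsilon$ are the functions $g^{(q)}(a)=(1-|a/(\varepsilon n)-q|)_+$, $0\le q\le J$.

\begin{cor*}
$A(g^{(q)})\le C\varepsilon^{-1}/(1+\min(q,J-q))$.
\end{cor*}

\begin{proof}
Take
\[ y(i,j)=g^{(q)}\Big(\frac{n+1+j-i}2\Big)\Big(1-\frac{n+1-i-j}{\varepsilon n}\Big)_+ .\]
Its increments are at most $2/(\varepsilon n)$. They vanish unless $|n+j-i-2q\varepsilon n|\le C\varepsilon n$, and for each value of $j-i$ at most $C\min(\varepsilon n,n-|i-j|)$ of them are non-zero. Now use \eqref{eq:cond}.
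\end{proof}

\section{Fluctuations}\label{S:fl}

Throughout this section $0<\delta<1/10$ and $0\le g\le1$. Constants may depend on $\delta$, but not on $n$ or $g$. We write $H(k,s)$ for the height at time $s$, and $X_x(t)$ for the displacement by time $t$ of the particle which starts at $x$ in the periodic network. Its colour is $a_x$.

\subsection{Short time intervals}

\subsubsection{}\label{clusters}
In a time interval $[0,\tau]$, a cluster is a maximal interval of bonds at which swaps occur, together with these swaps. Its size is the number of swaps. Link two jumps $(x,s),(x',s')$ of the walkers if $\operatorname{dist}(x,x')\le2$. By \ref{eg}, the clusters are obtained by applying slides separately to the connected components of the jumps up to time $\tau$.

By \eqref{eq:decay} and Hadamard's inequality, $l$ given bonds are all used with probability at most $(C\tau)^l$. The width of a cluster bounds the displacements and the currents in it. If all the bonds are used, we bound these instead by the total number of swaps, which is Poisson with mean at most $n$. Taking a small fixed $\tau$ and using stationarity, we get for all $p$
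\begin{equation}\label{eq:apriori}
\|X_x(t)\|_p+\|H(k,t)-H(k,0)\|_p\le C_p(1+t).
\end{equation}

In the rest of this subsection $R$ is a large integer, $n\ge16R$, $\tau=R^{-\delta}$ and $m=\lceil20/\delta\rceil$. Let $\mathcal G$ be the event that every cluster meeting $[-2R,2R]$ has size at most $m$.

\begin{lemma*}
Let $G=\sum\gamma(\mathcal C)$ be a sum over clusters, where $|\gamma|\le1$ and $\gamma(\mathcal C)=0$ unless $\mathcal C$ meets $[-R,R]$. There is a number $c_G$ such that, outside an event of probability $CR^{-10}$, the event $\mathcal G$ holds and $|G-c_G|\le R^{1/2+\delta}$.
\end{lemma*}

\begin{proof}
If $\mathcal G$ fails, there is a connected set of $m+1$ jumps within distance $CR$ of the origin. This has probability at most $CR\tau^{m+1}$.

Extend $G$ additively over components to all finite sets of points, with $\gamma=0$ on components that do not come from a tableau. By M\"obius inversion, $G$ is the sum of a function $\widetilde G(B)$ over the subsets $B$ of the jumps. Additivity implies that $\widetilde G(B)=0$ unless $B$ is connected and meets the columns $[-2R,2R]$. So on $\mathcal G$ we have $G=G':=\sum_{|B|\le m}\widetilde G(B)$. Grouping the sets by their leftmost column, write $G'=\sum_{|x|\le CR}G_x$.

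A joint cumulant of $G_{x_1},\dots,G_{x_p}$ is a sum of boundedly many integrals of products of kernels. In each of them the $p$ blocks are connected by kernels or by common points. By \eqref{eq:decay} it is at most $C_p\sum\prod(1+|x_i-x_j|)^{-1}$, where the sum is over the trees on $\{1,\dots,p\}$ and the product is over their edges. Hence the $p$-th cumulant of $G'$ is at most $C_pR\log^{p-1}R$, and $\E(G'-\E G')^{2p}\le C_pR^p\log^{2p}R$. Take $c_G=\E G'$ and $p$ large.
\end{proof}

\subsubsection{}\label{ward}
Let $\chi$ be a function of finite sets $\omega$ of swaps in $[0,\tau]$, reduced or not, which grows at most polynomially with $|\omega|$. Along a trajectory of the chain define
\[ \cD\chi=\sum_{k\in\Z/n}\int_0^\tau\big(g_k(s)-g_{k+1}(s)\big)\big(\chi(\omega\cup\{(k,s)\})-\chi(\omega)\big)\,ds .\]
For reduced $\omega$, let $\overline\chi(\omega)$ be the average of $\chi$ over all the reduced words of the same permutation, performed at uniformly distributed times. Finally let
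\begin{equation}\label{eq:Theta}
\Theta=\sum_r\beta_rH(k_r,s_r),\qquad\sum_r\beta_r=0,\qquad s_r\notin(0,\tau).
\end{equation}

\begin{lemma*}
{\rm(a)} $\E[\cD\chi\mid W(0),W(\tau)]$ depends on $\chi$ only through $\overline\chi$.

{\rm(b)} $|\Cov(\Theta,\cD\chi)|\le\|\chi\|_\infty\|\beta\|_1A(g)$.
\end{lemma*}

\begin{proof}
Consider the operator
\[ P_\chi=e^{-c\tau}\sum_{l\ge0}\sum_{k_1,\dots,k_l}u_{k_1}\cdots u_{k_l}\int_{0<t_1<\dots<t_l<\tau}\chi(\{(k_i,t_i)\})\,dt .\]
It depends only on $\overline\chi$. By Lemma~\ref{comm}, the Leibniz rule and $\sum_k(g_k-g_{k+1})=0$, the commutator $[P_\chi,x_g]$ is the same sum over trajectories with the weight $\cD\chi$ in place of $\chi$. This proves (a).

Next, $\E[\Theta\chi]=\langle B\rangle$. Here $B$ is the sum, with coefficients $\beta_r$, of the time-ordered products of $H(k_r)$, $P_\chi$ and the semigroup $e^{s(U-c)}$ over a common time interval. It is periodic because $\sum\beta_r=0$. Expand the identity $\langle[B,x_g]\rangle=0$. The semigroup commutes with $x_g$, and the commutator with $P_\chi$ gives $\E[\Theta\,\cD\chi]$. In each of the other terms $H(k_r)$ is replaced by the non-negative matrix $[H(k_r),x_g]$. Since $|P_\chi|\le\|\chi\|_\infty e^{\tau(U-c)}$ entrywise, such a term is at most $|\beta_r|\|\chi\|_\infty A(g)$ in absolute value. Taking $B=P_\chi$ shows that $\E\cD\chi=0$.
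\end{proof}

\subsubsection{}\label{key}
Let $F:\Z\to\mathbb R$ be such that $\varphi(k)=F(k+1)-2F(k)+F(k-1)$ is supported in $[-R,R]$, and let $\rho$ be a bounded function on $[0,\tau]$. We assume one of the following:
\begin{itemize}
\item[(i)] $F$ is supported in $[-R,R]$; then set $\Gamma=\|F\|_\infty\|\rho\|_\infty$.
\item[(ii)] $\int\rho(s)\,ds=\int s\rho(s)\,ds=0$; then set $\Gamma=\|\varphi\|_\infty\|\rho\|_\infty$.
\end{itemize}

\begin{prop*}
Let $\Psi=\sum_k\varphi(k)\int_0^\tau\rho(s)H(k,s)\,ds$, and let $\Theta$ be as in \eqref{eq:Theta} with $|k_r|,|s_r|\le4R$. Then
\[ |\Cov(\Theta,\Psi)|\le C\|\beta\|_1\Gamma R^{1/2+\delta}(1+A(g)). \]
\end{prop*}

\begin{proof}
Modify $F$ outside $[-2R,2R]$ to make it $n$-periodic, and let $L(\omega)=\sum_{(k,s)\in\omega}F(k)\rho(s)$. Put $\gamma(\mathcal C)=\overline L(\mathcal C)$ if the cluster $\mathcal C$ is reduced, lies in $[-2R,2R]$ and has size at most $2m+1$. Otherwise put $\gamma(\mathcal C)=0$. Let $G=\sum\gamma(\mathcal C)$.

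\emph{Step 1: $|\gamma|\le C\Gamma$, and $\gamma(\mathcal C)=0$ unless $\mathcal C$ meets $[-R,R]$.} In case (i) this is clear. In case (ii) it suffices to show that $\overline L(\mathcal C)=0$ when $F$ is affine on $\mathcal C$. A constant contributes zero because $\int\rho=0$. For $F(k)=k$, let $U'=\sum u_k$ and $\nabla=\sum ku_k$, with sums over the bonds of $\mathcal C$. Then $\overline L(\mathcal C)$ is proportional to a coefficient of
\[ \int_0^\tau\rho(s)\,e^{sU'}\nabla e^{(\tau-s)U'}ds .\]
The element $[U',\nabla]=U'^2-2\sum_{k>l}u_ku_l$ commutes with $U'$; this follows from \ref{functional} on setting the other generators to zero. So $e^{sU'}\nabla e^{(\tau-s)U'}$ is affine in $s$, and the integral vanishes.

\emph{Step 2: $\E[\cD G-\Psi\mid W(0),W(\tau)]=0$ on $\mathcal G$.} The event $\mathcal G$ is determined by $W(0)$ and $W(\tau)$. By linearity we may assume that $g$ is the indicator of one colour. If no particle of this colour starts in $[-3R/2,3R/2]$, then $\cD G=\Psi=0$ on $\mathcal G$. Otherwise let $x(s)$ be its trajectory. Summation by parts gives
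\[ \cD L=\int_0^\tau\rho(s)\big(F(x(s))-F(x(s)-1)\big)\,ds=\Psi .\]
Let $L'$ be the sum of $\overline L(\mathcal C)$ over all reduced clusters. Then $\overline{L'}=\overline L$, so $\cD L'$ and $\cD L$ have the same conditional expectation by Lemma~\ref{ward}(a). On $\mathcal G$, a swap inserted next to our particle belongs to a cluster of size at most $2m+1$ inside $[-2R,2R]$. Hence $\cD L'=\cD G$ there.

\emph{Step 3: truncation.} By Lemma~\ref{clusters}, outside an event of probability $CR^{-10}$, the event $\mathcal G$ holds and $|G-c_G|\le\lambda:=C\Gamma R^{1/2+\delta}$. Let $\chi$ be $G-c_G$ truncated at $\pm2\lambda$. An inserted swap changes $G$ by at most $C\Gamma$, and only if it lies in $[-2R,2R]$. So $|\cD G|$ and $|\cD\chi|$ are at most $C\Gamma R$, and $\cD G=\cD\chi$ outside the exceptional event. By \eqref{eq:apriori}, $\|\Theta\|_4\le C\|\beta\|_1R$ and $\|\Psi\|_4\le C\Gamma R$. Step 2, the Markov property and H\"older's inequality give
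\[ |\Cov(\Theta,\Psi)-\Cov(\Theta,\cD\chi)|\le C\|\beta\|_1\Gamma R^{-3}. \]
It remains to apply Lemma~\ref{ward}(b).
\end{proof}

\subsection{Heights and trajectories}

\subsubsection{}\label{hbound}
From now on $n$ is a power of two. Let $\bar g=\frac1n\sum g(a)$ and $\bar v=\sum g(a)v_a/\sum g(a)$. The centred height is
\[ \widetilde H(k,s)=H(k,s)-H(0,0)-\bar g\,(\bar vs-k). \]

\begin{prop*}
Let $g$ be a tent of fixed width and index, and let $1+A(g)\le A$ for all large $n$. Then, for $|k|\le n/16$ and $t\ge1$,
\begin{align}
\|\widetilde H(k,0)\|_2&\le C\sqrt A\,|k|^{3/4+\delta},\label{eq:space}\\
\limsup_{n\to\infty}\|\widetilde H(0,t)\|_2&\le C\sqrt A\,t^{3/4+2\delta}.\label{eq:time}
\end{align}
\end{prop*}

\begin{proof}[Proof of \eqref{eq:space}]
Let $\Theta=H(-R,0)-2H(0,0)+H(R,0)$. Apply Proposition~\ref{key}(i) with $F(k)=(R-|k|)_+$ and $\rho=1/\tau$. By \eqref{eq:apriori}, $\|\Psi-\Theta\|_2\le C$. Hence $\Var\Theta\le CAR^{3/2+2\delta}$; for bounded $R$ this is trivial.

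Thus adjacent increments of $\widetilde H$ over intervals of length $R$ differ by at most $C\sqrt AR^{3/4+\delta}$ in $L^2$. For $R=n/16$ sixteen such increments add up to zero, which gives \eqref{eq:space} for $k=n/16$. The inequality
\[ 2\|\widetilde H(R,0)\|_2\le\|\widetilde H(2R,0)\|_2+C\sqrt AR^{3/4+\delta} \]
extends it to the smaller powers of two, and binary expansion extends it to all $k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:time}]
We may assume that $t$ is large. Let $R=\lceil t\rceil$, let $\varphi$ be the uniform probability vector on $[-R,R]$, and put
\[ H^\varphi(s)=\sum_k\varphi(k)H(k,s),\qquad\Theta=H^\varphi(0)-2H^\varphi(t)+H^\varphi(2t). \]
Let $w$ be the function $(t-|s-t|)_+$, smoothed on the unit scale. Then $\int w''H^\varphi\,ds=\Theta+O(1)$ in $L^2$. A partition of unity splits $w$ into $O(t/\tau)$ smooth functions $w_j$, each supported in an interval of length $\tau$, with $\|w_j''\|_\infty\le Ct/\tau^2$.

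By stationarity, Proposition~\ref{key}(ii) applies to each $\rho=w_j''$, with $\Gamma\le C/\tau^2$. For the $O(1)$ intervals containing $0$, $t$ or $2t$, we first move that time in $\Theta$ to an endpoint. By \eqref{eq:apriori}, this changes the covariance by at most $Ct/\tau$. Summing over $j$, we get $\Var\Theta\le CAt^{3/2+4\delta}$.

Denote the left-hand side of \eqref{eq:time} by $\sigma(t)$. Using \eqref{eq:space} to remove the averaging, we obtain
\[ 2\sigma(t)\le\sigma(2t)+C\sqrt A\,t^{3/4+2\delta}. \]
Iteration gives \eqref{eq:time}, provided that $\sigma(T)=o(T)$.

To check this, note that $\E[X_0(T)\mid a_0]=v_{a_0}T$. Hence
\[ \E(X_0(T)-v_{a_0}T)^2=\E X_0(T)^2-\frac{T^2}n\sum_av_a^2\ \xrightarrow[n\to\infty]{}\ \E X(T)^2-\frac{\pi^2T^2}8, \]
by Lemma~\ref{kernel}, \eqref{eq:va} and \eqref{eq:apriori}. This is $o(T^2)$ by \eqref{eq:speed} and \eqref{eq:apriori}, since $\E V^2=\pi^2/8$. Now
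\[ H(0,T)-H(0,0)=\sum_xg(a_x)\big(\one\{x+X_x(T)>0\}-\one\{x>0\}\big). \]
Replacing $X_x(T)$ by $v_{a_x}T$ changes this sum by at most $1+\E|X_0(T)-v_{a_0}T|$ in $L^1$. Let $n\to\infty$ and then $T\to\infty$. By \eqref{eq:space}, applied to all tents, the measure $T^{-1}\sum_x\delta_{(x/T,\,a_x/n)}$ converges in probability to Lebesgue measure on $\mathbb R\times[0,1]$. So the modified sum divided by $T$ converges in probability to a constant. Together with \eqref{eq:apriori}, this gives $\sigma(T)=o(T)$.
\end{proof}

\subsubsection{}\label{end}
We now compare a particle with the currents of neighbouring colours, in the spirit of the work of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS} on the exclusion process.

\begin{proof}[Proof of \eqref{eq:main}]
Let $t$ be large, $J=\lceil t^{1/8}\rceil$, $\varepsilon=1/J$ and $R=\lceil t^{1+\delta}\rceil$. We write $\lesssim$ for an inequality which holds in the limit $n\to\infty$ up to a factor $Ct^{C_0\delta}$, with $C_0$ absolute. Let $Y_q$ be the maximum of $|\widetilde H(k,s)|$ over $|k|\le2R$ and $s\in\{0,t\}$, for the tent $g^{(q)}$. Proposition~\ref{hbound}, dyadic chaining in $k$ and Corollary~\ref{tents} give
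\begin{equation}\label{eq:Y}
\E Y_q^2\lesssim\frac{t^{3/2}}{\varepsilon\,(1+\min(q,J-q))},\qquad\sum_q\E Y_q^2\lesssim\frac{t^{3/2}}\varepsilon .
\end{equation}

Put $Z_x=X_x(t)-v_{a_x}t$. We estimate $\E Z_0^2=R^{-1}\E\sum_{x=1}^RZ_x^2$. By \eqref{eq:apriori} with large $p$, the particles with $|X_x(t)|>R$ contribute less than any power of $t$, and we discard them. Thus $|Z_x|\le CR$.

For $0\le q<J$, band $q$ consists of the particles starting in $[1,R]$ with $q\varepsilon<a_x/n\le(q+1)\varepsilon$. On these colours $g^{(q)}+g^{(q+1)}=1$, so the number of such particles is
\[ N_q\le C(\varepsilon R+Y_q+Y_{q+1}). \]
Let $q\ge1$. The colours in the support of $g^{(q-1)}$ cross a particle of band $q$ only from left to right. So the height of this tent does not decrease along the trajectory: $H(x+X_x(t),t)\ge H(x,0)$. This means that $\bar gX_x(t)\le\bar g\bar vt+2Y_{q-1}$. Here $\bar g\ge\varepsilon/3$ for large $n$, and $|\bar v-v_{a_x}|\le C\varepsilon$ by \eqref{eq:va}. Therefore
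\[ (Z_x)_+\le CB_q,\qquad B_q=\varepsilon t+Y_{q-1}/\varepsilon .\]
Using also $(Z_x)_+\le CR$, we get
\[ \frac1R\sum_{\text{band }q}(Z_x)_+^2\le C\big(\varepsilon B_q^2+(Y_q+Y_{q+1})B_q\big)
\le C\varepsilon^3t^2+\frac C\varepsilon\big(Y_{q-1}^2+Y_q^2+Y_{q+1}^2\big). \]
By \eqref{eq:Y}, the expectation of the sum over $q\ge1$ is
\[ \lesssim\varepsilon^2t^2+t^{3/2}\varepsilon^{-2}\lesssim t^{7/4}. \]
The same argument with $g^{(q+2)}$ bounds the negative parts for $q\le J-2$.

It remains to treat the positive part in band $0$; the negative part in band $J-1$ is treated symmetrically. Compare band $0$ with the slower tent of index $2$ and width $\varepsilon'=1/\lceil\sqrt J\rceil$. Let $Y'$ be the corresponding maximum. By \eqref{eq:va}, the speeds involved differ by at most $C\varepsilon'^2\le C\varepsilon$. Hence $(Z_x)_-\le C(\varepsilon t+Y'/\varepsilon')$, and
\[ \|Y'\|_2/\varepsilon'\lesssim t^{3/4}\varepsilon^{-3/4}\lesssim\varepsilon t,\qquad\|N_0\|_2\lesssim\varepsilon R .\]
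It follows that $R^{-1}\E\sum_{\text{band }0}(Z_x)_-\lesssim\varepsilon^2t$. Since $\E[Z_x\mid a_x]=0$, the positive parts obey the same bound. Multiplying by $CR$, we see that their squares contribute $\lesssim\varepsilon^2t^2$.

We have shown that $\E Z_0^2\lesssim t^{7/4}$. Apply this at the times $t$ and $T>t$, and eliminate $v_{a_0}$. By Lemma~\ref{kernel} and Fatou's lemma,
\[ \E\Big(X(t)-\frac tTX(T)\Big)^2\le Ct^{7/4+C_0\delta}+Ct^2\,T^{-1/4+C_0\delta}. \]
For small $\delta$ the last term vanishes as $T\to\infty$. Now \eqref{eq:speed} and Fatou's lemma give \eqref{eq:main} with $C_0\delta$ in place of $\delta$.
\end{proof}

\subsection{Some comments}

\subsubsection{}
The argument loses in two places. Lemma~\ref{ward}(b) uses only the mean of the matrix $[H(k),x_g]$, and ignores all cancellation in it. Also, the short time intervals in \ref{hbound} are estimated separately, with no use of their decorrelation. We do not know how to reach the exponent $1/2$.

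\subsubsection{}
In \eqref{eq:main} the limit $N\to\infty$ is taken first. The theorem does not by itself bound the distance to the sine curves at macroscopic times.

\subsubsection{}
The commutation of $x_g$ with $U$ is an algebraic counterpart of Little's bumping bijection \cite{Lit}. On the cylinder a bump never reaches a boundary, which is why Lemma~\ref{ward} has no boundary term.

\end{document}
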